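\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\baselineskip=15.2pt

\title[Character varieties of singular fibers]{Character varieties of singular
fibers of K\"ahler degenerations and variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D06, 14D07, 14M35, 32J27}
\keywords{K\"ahler degeneration, character variety, harmonic metric,
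variation of Hodge structure, rigid representation}

\begin{abstract}
Let $X$ be a connected simple normal crossing fiber of a proper holomorphic map from a
K\"ahler manifold to a curve, and let $G$ be a connected complex reductive group. We prove
that every flat $G$--bundle on $X$ can be deformed to one which is a variation of Hodge
structure on each component of $X$, with Hodge metrics that agree on the intersections.
Every rigid reductive flat bundle is a polarized variation of Hodge structure on the whole
of $X$. This extends Simpson's theorems from smooth to singular fibers; both statements
fail for general normal crossing varieties. For semistable projective degenerations, we
also prove that cohomologically rigid local systems on $X$ are integral.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group, $K\subset G$ a maximal compact subgroup, and
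$\Gamma$ a finitely presented group. When $\Gamma$ is the fundamental group of a smooth
projective variety, Hodge theory controls the character variety
$\mathcal{R}_\Gamma(G):=\Hom(\Gamma,G)\quot G$. Simpson proved that each of its connected
components contains the monodromy of a complex variation of Hodge structure \cite{S2}. In
particular, rigid representations come from such variations. This is one of the main sources of
restrictions on fundamental groups. For virtually nilpotent K\"ahler groups, Biswas and
Florentino showed that $\mathcal{R}_\Gamma(G)$ deformation retracts to $\Hom(\Gamma,K)/K$, and
they asked on which other manifolds Higgs bundles behave in the same way \cite{BF}.

Nothing of the kind holds for singular varieties in general. Every finitely presented group is
the fundamental group of an irreducible projective variety \cite{S3}, and also of a projective
surface with simple normal crossings \cite{KK}. Simpson recovered much of the theory when the
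fundamental group of a resolution has image of finite index, as happens for normal
varieties \cite{S3}; see also \cite{ADH}. His hypothesis is designed to exclude loops that jump
from one branch to another at a singular point. Such loops are the characteristic feature of
the singular varieties that occur as limits of smooth ones.

In this article we treat these limits. Let $X$ be a connected fiber of a proper holomorphic map
from a K\"ahler manifold to a curve, and let $\Gamma:=\pi_1(X,x_0)$. After blowing up, which does
not change $\Gamma$, we can assume that $X$ has simple normal crossings; multiplicities are
allowed. The groups obtained in this way include all K\"ahler groups, all free groups of finite
rank, and all finite free products of fundamental groups of compact Riemann surfaces.

We prove that every connected component of $\Hom(\Gamma,G)$ contains a representation which is a
variation of Hodge structure on each irreducible component of $X$, in such a way that the Hodge
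metrics glue to a continuous metric on $X$ (see Theorem \ref{thm1}). For a rigid representation
the Hodge decompositions glue as well (see Theorem \ref{thm2}). In the nonrigid case this last
conclusion is false (see Remark \ref{sharp}). It follows, for example, that
$\mathrm{SL}(3,\Z)$ is not the fundamental group of any fiber, however singular, of such a
map. If the irreducible components of $X$ have virtually nilpotent fundamental groups, then
every representation of $\Gamma$ can be deformed into $K$ (see Corollary \ref{cor-nil}). This
extends the theorem of \cite{BF} to singular fibers at the level of connected components; we do
not construct a deformation retraction. Finally, in a semistable projective degeneration,
cohomological rigidity passes from $X$ to the nearby smooth fibers, and hence it implies
integrality (see Theorem \ref{thm3}).

Simpson's argument, which scales the Higgs field to zero, meets two obstacles on $X$. An
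irreducible flat bundle on $X$ need not be semisimple on the components. Moreover, the maps that
glue the components can escape to infinity. We remove the first obstacle by a canonical
degeneration of a flat bundle to its semisimplification. It is an explicit form of the formality
theorems of \cite{GM} and \cite[\S~3]{S2}. We remove the second by a Bochner formula on the dual
complex of $X$, and here we use that $X$ is a fiber. Formulas of this type go back to Garland
\cite{Ga}, and to Wang and Izeki--Nayatani for nonlinear targets \cite{Wa,IN}. The use of the
Hodge index theorem as a local condition on dual complexes appears in the work of Cartwright
\cite{Ca}. In our setting the local input is a Hodge index theorem with coefficients in a
harmonic bundle. The proof is then completed by minimizing Hitchin's energy function \cite{Hi}.

\section{Flat $G$--bundles on compact K\"ahler manifolds}

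Fix an embedding $G\subset\mathrm{GL}(V)$, where $V$ is a Hermitian vector space, such that $G$ is
stable under taking adjoints and $K=G\cap\mathrm{U}(V)$. We denote a $G$--bundle by its associated
vector bundle $E$, so that $\ad(E)\subset\End(E)$. A \emph{metric} is a reduction of structure
group to $K$, regarded as a Hermitian metric $h$ on $E$. Any other metric is of the form
\[
he^{\xi}\,:=\,h(e^\xi\,\cdot\,,\,\cdot\,)
\]
for a unique self-adjoint section $\xi$ of $\ad(E)$. The pointwise distance in $G/K$ between $h$ and
$he^\xi$ is $|\xi|:=\tr(\xi^2)^{1/2}$. A flat bundle is \emph{reductive} if the Zariski closure of its
monodromy is reductive, or equivalently, if the flat vector bundle $E$ is semisimple.

Throughout this section $(M,\omega)$ is a compact connected K\"ahler manifold.

\subsection{Harmonic metrics}

Let $(E,D)$ be a flat $G$--bundle on $M$. A metric $h$ gives a decomposition
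$D=\nabla+\theta+\theta^*$, where $\nabla=\partial+\db$ is unitary and $\theta$ has type $(1,0)$. Put
\[
D'\,:=\,\partial+\theta^*\,,\qquad D''\,:=\,\db+\theta\,.
\]
The metric is \emph{harmonic} if $(D'')^2=0$; on $M$ this is equivalent to the harmonicity of the
associated equivariant map to $G/K$. In that case $\partial\theta=0$, and $(E,\db,\theta)$ is a Higgs
bundle. We use the following results of \cite{Co}, \cite{S1} and \cite[\S\S~1--2]{S2}. They apply
also to all the associated vector bundles.

\begin{enumerate}
\item[(H1)] A harmonic metric exists if and only if $(E,D)$ is reductive. The pullback of a harmonic
metric by a holomorphic map is harmonic.

\item[(H2)] For a harmonic metric, the Laplacians satisfy $\Delta_D=2\Delta_{D'}=2\Delta_{D''}$, and they
commute with multiplication by $\omega$. Moreover,
\begin{equation}\label{ddbar}
\ker D'\cap\ker D''\cap(\operatorname{im}D'+\operatorname{im}D'')\,=\,\operatorname{im}D'D''\,.
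\end{equation}
A section annihilated by one of $D$, $D'$, $D''$ is annihilated by each of $\nabla$, $\theta$, $\theta^*$.
In particular, the adjoint of a flat endomorphism is flat.

\item[(H3)] Two harmonic metrics for the same flat bundle, or for the same Higgs bundle, differ by
$e^\xi$ with $\xi$ flat. They define the same operators $D$, $D'$, $D''$, and the same \emph{energy}
$e(E,D):=\|\theta\|^2_{L^2}$.
\end{enumerate}
Note that the right-hand side of \eqref{ddbar} is zero in degree one.

A \emph{Hodge grading} is a self-adjoint section $\psi$ of $\ad(E)$ with $D''\psi=\theta$. Equivalently,
$\psi$ is self-adjoint, $\nabla\psi=0$ and $[\theta,\psi]=\theta$. Then $\theta$ lowers the eigenvalues of $\psi$
by one. After translating the eigenvalues in each class modulo $\Z$ to integers, the eigenbundles
of $\psi$ make $(E,D)$ a polarized complex variation of Hodge structure with Hodge metric $h$
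\cite[\S~4]{S2}.

\subsection{Degeneration to a reductive connection}

\begin{lemma}\label{lem-ss}
Every flat $G$--bundle $(E,D)$ on $M$ carries a canonical family of flat $G$--connections $D_s$,
polynomial in $s\in\C$, such that $D_1=D$ and $D_0$ is reductive. This family is compatible with
isomorphisms of flat bundles and with restriction to compact complex submanifolds.
\end{lemma}

\begin{proof}
Call $D=D_0+\eta$ a \emph{normal form} of a flat connection on a vector bundle $E$ if
\begin{itemize}
\item $D_0$ is a semisimple flat connection,
\item $D_0'\eta=0$, and
\item there is a $D_0$--invariant decomposition $E=\bigoplus_{k\in\Z}E_k$ such that $\eta$ maps each $E_k$
into $\bigoplus_{l>k}E_l$.
\end{itemize}
By (H1), normal forms restrict to normal forms. Normal forms on two bundles induce one on the
bundle of homomorphisms between them. In this proof $D'$ and $D''$ refer to $D_0$. By (H2), they
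preserve the summands $E_k$.

We first show that $D$ determines $D_0$. Let $v=\sum v_k$ be a $D$--flat section, and assume that
$D_0v_j=0$ for $j<k$. Then $D_0v_k=-(\eta v)_k$ is $D'$--closed. Hence so is $D''v_k$, and
\eqref{ddbar} gives $D''v_k=0$. By (H2) and induction, $D_0v=0$. Given two normal forms of $D$,
apply this to the identity map, regarded as a flat homomorphism from one to the other. It follows
that they coincide.

Next, let $D_0+\eta$ and $D_0+\widetilde\eta$ be normal forms of two flat connections, and assume that
$\beta:=\eta-\widetilde\eta$ is $D'$--exact. We claim that $\beta=0$. For the induced flat connection on the
bundle of homomorphisms, $\beta$ is the derivative of the identity map, so it is closed. If
$\beta\neq0$, its lowest nonzero graded component is therefore $D_0$--closed and $D'$--exact. This
contradicts \eqref{ddbar}.

Consequently, given a normal form $D=D_0+\eta$, there is at most one flat connection $D_s$ with a
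normal form $D_0+\eta(s)$ such that $\eta(s)-s\eta$ is $D'$--exact. This characterization gives
$\eta(1)=\eta$, $\eta(0)=0$, and the asserted compatibilities. It remains to construct these objects
within the class of $G$--connections.

Choose a parabolic subgroup $P\subset G$, possibly $G$ itself, minimal among those containing the
monodromy. Choose a cocharacter defining $P$, and let $L$ be its centralizer. A smooth reduction of
the flat $P$--bundle to $L$ gives $D=D_0+\eta$, where $D_0$ is a reductive flat $L$--connection. The
form $\eta=\sum_{k\geq1}\eta_k$ takes values in the bundle $\bigoplus_{k\geq1}\mathfrak{u}_k$ associated to the
Lie algebra of the unipotent radical of $P$. Here $E$ and this bundle are graded by the
cocharacter. Flatness means that
\begin{equation}\label{mc}
D_0\eta_k\,=\,q_k(\eta)\,:=\,-\frac12\sum_{a+b=k}[\eta_a,\eta_b]\qquad (k\geq1)\,.
\end{equation}
Suppose that $D'\eta_a=0$ for $a<k$. Then $D_0D'\eta_k=-D'q_k(\eta)=0$, so \eqref{ddbar} gives
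$D'\eta_k=D'D''u=D'D_0u$ for a section $u$ of $\mathfrak{u}_k$. Changing the reduction by $\exp(\pm u)$
replaces $\eta_k$ by $\eta_k-D_0u$ and preserves the lower components. After finitely many steps we
obtain a normal form. Now $D_0\eta_k=D''\eta_k$ is $D'$--exact by \eqref{ddbar}.

We solve \eqref{mc} inductively with
\[
\eta_k(s)\,=\,s\eta_k+D'u_k(s)\,,
\]
where $u_k(s)$ is a section of $\mathfrak{u}_k$ that is polynomial in $s$. Suppose this is done in degrees
less than $k$. By the Jacobi identity, $q_k(\eta(s))$ is $D_0$--closed. It differs from
$s^2q_k(\eta)=s^2D_0\eta_k$ by a $D'$--exact form. Hence every coefficient of the polynomial
$q_k(\eta(s))-sD_0\eta_k$ is $D_0$--closed and $D'$--exact. By \eqref{ddbar}, this polynomial can be
written as $D''D'u_k(s)=D_0D'u_k(s)$. This completes the induction.
\end{proof}

\subsection{Scaling the Higgs field}

The next lemma is a form of Hitchin's description of the critical points of the energy \cite{Hi}.
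We include a proof because we need it at arbitrary reductive points.

\begin{lemma}\label{lem-scale}
Let $(E,D)$ be a flat $G$--bundle on $M$ with a harmonic metric $h$. For real $t$ near $1$, there is a
smooth family of reductive flat $G$--connections $D^t$ on $E$, with $D^1=D$, whose Higgs bundles are
$(E,\db,t\theta)$. The function $e(t):=e(E,D^t)$ is smooth and $e'(1)\geq0$. If $e'(1)=0$, then
$(E,D,h)$ has a Hodge grading.
\end{lemma}

\begin{proof}
Write the vector bundle $E$ as an orthogonal sum of irreducible flat subbundles. On each summand,
consider the Hermitian--Einstein equation for the Higgs field $t\theta$ and the metric $he^{u}$, where
$u$ is self-adjoint and trace-free. Its linearization in $u$ at $(t,u)=(1,0)$ is a nonzero multiple
of $\Delta_D$, which is invertible by Schur's lemma. The implicit function theorem gives a smooth
family of solutions $h_t=he^{u_t}$ on $E$. The resulting connections
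\[
D^t\,=\,\db+t\theta+e^{-u_t}\circ(\partial+t\theta^*)\circ e^{u_t}
\]
are flat, because the real Chern classes of $E$ vanish \cite[Proposition 3.4]{S1}. The reductive
group $G$ is the subgroup of $\mathrm{GL}(V)$ fixing finitely many tensors. The corresponding sections of
tensor bundles are annihilated by $\db$ and $\theta$, so they are $D^t$--flat by (H2). Thus $D^t$ is a
$G$--connection.

Let $v$ be the derivative of $u_t$ at $t=1$. The derivative of $D^t$ is $\theta+\theta^*+D'v$, and this form
is $D$--closed. Since $D\theta=D\theta^*=D'\theta=[\theta,\theta^*]$, we get $D'(2\theta-D''v)=0$. Hence
\[
\beta\,:=\,\theta-\tfrac12D''v
\]
is annihilated by both $D'$ and $D''$. By the K\"ahler identities this one-form is harmonic, so it is
orthogonal to $D''v$. Differentiating $e(t)=t^2\|\theta\|^2_{h_t}$ gives
\[
e'(1)\,=\,2\|\theta\|^2-\langle[\theta,v],\theta\rangle\,=\,2\langle\beta,\theta\rangle\,=\,2\|\beta\|^2\,.
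\]
If this vanishes, then $\theta=D''(v/2)$. The orthogonal projection $\End(E)\to\ad(E)$ is flat and commutes
with adjoints, so it takes $v/2$ to a Hodge grading.
\end{proof}

\subsection{A Hodge index theorem}

\begin{lemma}\label{lem-index}
Assume that $n:=\dim M\geq2$, and let $(E,D,h)$ be as in Lemma \ref{lem-scale}. Let $C_1,\dots,C_r$ be
smooth hypersurfaces of $M$ meeting pairwise transversally, and let $\xi_j$ be a flat self-adjoint
section of $\ad(E)|_{C_j}$. Suppose that
\begin{equation}\label{prim}
\sum_j\int_{C_j}\tr(u\xi_j)\,\omega^{n-1}\,=\,0
\end{equation}
for every flat self-adjoint section $u$ of $\ad(E)$ on $M$. Then
\begin{equation}\label{index}
\sum_j\int_{C_j}|\xi_j|^2\,c_1(\mathcal{O}_M(C_j))\,\omega^{n-2}
+\sum_{j\neq k}\int_{C_j\cap C_k}\tr(\xi_j\xi_k)\,\omega^{n-2}\,\leq\,0\,.
\end{equation}
\end{lemma}

\begin{proof}
The current $a:=\sum_j\xi_j[C_j]$ is $D$--closed, and it represents the sum of the Gysin images of the
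$\xi_j$ in $H^2(M,\ad(E))$. Let $\alpha$ be its harmonic projection. By the intersection formulas for Gysin
maps, the left-hand side of \eqref{index} equals
\begin{equation}\label{square}
\int_M\tr(\alpha\wedge\alpha)\,\omega^{n-2}\,.
\end{equation}
By (H2), the space $H^0(M,\ad(E))$ is spanned by self-adjoint sections. So \eqref{prim} and Poincar\'e
duality imply that $\alpha\wedge\omega^{n-1}$ is exact. This form is also harmonic, so it vanishes.

The connection $D^-:=\nabla-\theta-\theta^*$ is flat, with harmonic metric $h$ and Higgs field $-\theta$.
The antiunitary operator $(b\otimes\varphi)^*:=b^*\otimes\overline\varphi$ on $\ad(E)$--valued forms intertwines $D$
and $D^-$. The unitary operator acting by $(-1)^p$ on forms of type $(p,q)$ intertwines $\db-\theta$ and
$\db+\theta$. By (H2), their composition commutes with $\Delta_D$. On two-forms this composition is $-\sigma$,
where
\[
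\sigma(\beta)\,:=\,(\beta^{1,1})^*-(\beta^{2,0})^*-(\beta^{0,2})^*\,.
\]
Since $\sigma(a)=a$, we conclude that $\sigma(\alpha)=\alpha$.

Take an orthonormal basis $\{b_l\}$ of a fiber of $\ad(E)$ consisting of self-adjoint elements. We have
shown that
\[
\alpha\,=\,\sum_lb_l\otimes(\varphi_l+\chi_l-\overline{\chi_l})\,,
\]
where $\varphi_l$ is a real primitive $(1,1)$--form and $\chi_l$ is a $(2,0)$--form. The integrand in
\eqref{square} is $\sum_l(\varphi_l^2-2\chi_l\wedge\overline{\chi_l})\,\omega^{n-2}$. It is nonpositive by the pointwise
Hodge--Riemann relations.
\end{proof}

\section{Polarizability of flat $G$--bundles on singular fibers}

Let $(Y,\omega)$ be a K\"ahler manifold of dimension $n+1\geq2$, not necessarily compact. Let
$X=\bigcup_iX_i\subset Y$ be a compact connected divisor with simple normal crossings. From now on we
assume that there are positive integers $m_i$ such that
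\begin{equation}\label{fiber}
\sum_jm_j\,c_1(\mathcal{O}_Y(X_j))|_{X_i}\,=\,0\ \in\ H^2(X_i,\R)\qquad\text{for every }i\,.
\end{equation}
This holds when $\sum m_iX_i$ is a fiber of a holomorphic map from $Y$ to a curve. For distinct
indices, put $X_{ij}:=X_i\cap X_j$ and $X_{ijk}:=X_{ij}\cap X_k$. These are compact K\"ahler manifolds, possibly
empty or disconnected. Let $\Gamma:=\pi_1(X,x_0)$.

\begin{remark}\label{resolve}
Let $Z$ be a connected fiber, with arbitrary singularities, of a nonconstant proper holomorphic map
from a connected K\"ahler manifold to a curve. Finitely many blow-ups along smooth centers lying over
$Z$ turn it into a divisor $X$ as above, in a manifold which is K\"ahler near $X$. The fibers of each
blow-up are points or projective spaces. Hence $\pi_1(X)\cong\pi_1(Z)$ by \cite{Sm}, and our results apply
to the representations of $\pi_1(Z)$.
\end{remark}

A flat $G$--bundle $E$ on $X$ consists of flat $G$--bundles $E_i$ on $X_i$, together with flat isomorphisms
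$g_{ij}:E_j\to E_i$ over $X_{ij}$ satisfying the cocycle conditions. Every element of $\Gamma$ is represented by
a concatenation of smooth paths in the components. So the monodromy varies continuously when the
connections and the $g_{ij}$ do. We say that one flat bundle is a \emph{deformation} of another if their
monodromies lie in the same connected component of $\Hom(\Gamma,G)$. These components are path connected
and invariant under conjugation.

A \emph{polarization} of $E$ is a continuous metric on $X$ whose restriction to each $X_i$ is harmonic.
Bundles admitting one will be called \emph{polarizable}; they are the strongly polarizable bundles of
\cite{S3}. A polarizable bundle is reductive. Indeed, the orthogonal complement of a flat subbundle is
flat on each $X_i$, and these complements agree on the $X_{ij}$. The converse fails already for a
nonunitary flat line bundle on a cycle of rational curves.

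\begin{proposition}\label{prop1}
Let $E$ be a flat $G$--bundle on $X$ such that every $E_i$ is reductive. Then $E$ has a polarizable
deformation with the same restrictions $E_i$.
\end{proposition}

\begin{proof}
Fix a harmonic metric $h_i$ on each $E_i$. Let $\mathcal{G}$ be the set of all gluing data $g=(g_{ij})$ for the
flat bundles $E_i$. Evaluation at one point of each connected component of each $X_{ij}$ identifies
$\mathcal{G}$ with a closed algebraic subset of a product of copies of $G$. Let $\mathcal{G}_0$ be its connected
component containing the gluing data of $E$.

On the bundle glued by $g$, write
\[
h_j\,=\,h_ie^{\xi_{ij}}\qquad\text{over }X_{ij}\,.
\]
Then $\xi_{ji}=-\xi_{ij}$, and $\xi_{ij}$ is flat by (H1) and (H3). In particular, the distance $|\xi_{ij}|$
between the two metrics is locally constant. Hence
\[
F(g)\,:=\,\sum_{i<j}m_im_j\int_{X_{ij}}|\xi_{ij}|^2\,\omega^{n-1}
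\]
is a continuous proper function on $\mathcal{G}$. Replace $E$ by the bundle given by a point where $F|_{\mathcal{G}_0}$
attains its minimum.

Let $u$ be a flat self-adjoint section of $\ad(E_i)$. Composing the maps $g_{ij}$, for this fixed $i$, with
$e^{su/2}$ gives a path in $\mathcal{G}_0$. Its effect on $F$ is that of replacing $h_i$ by $h_ie^{su}$. The derivative
at $s=0$ of the squared distance from $h_ie^{su}$ to $h_j$ is $-2\tr(u\xi_{ij})$. Therefore
\[
\sum_{j\neq i}m_j\int_{X_{ij}}\tr(u\xi_{ij})\,\omega^{n-1}\,=\,0\,.
\]

We claim that
\begin{equation}\label{commute}
[\xi_{ij},\xi_{jk}]\,=\,0\quad\text{and}\quad\xi_{ij}+\xi_{jk}\,=\,\xi_{ik}\qquad\text{over }X_{ijk}\,.
\end{equation}
If $n=1$, there are no triple intersections. If $n\geq2$, we apply Lemma \ref{lem-index} to the sections
$m_j\xi_{ij}$ on the hypersurfaces $X_{ij}\subset X_i$. It gives $Q_i\leq0$, where
\begin{align*}
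Q_i\,:=\,&\sum_{j\neq i}m_j^2\int_{X_{ij}}|\xi_{ij}|^2\,c_1(\mathcal{O}_Y(X_j))\,\omega^{n-2}\\
&+2\sum_{\substack{j<k\\ j,k\neq i}}m_jm_k\int_{X_{ijk}}\tr(\xi_{ij}\xi_{ik})\,\omega^{n-2}\,.
\end{align*}
Consider $\sum_im_iQ_i$. In the terms coming from the first line, a connected component $C$ of $X_{ij}$
contributes
\[
m_im_j\int_C|\xi_{ij}|^2\,c_1(\mathcal{O}_Y(m_iX_i+m_jX_j))\,\omega^{n-2}\,.
\]
By \eqref{fiber}, this equals
\[
-\sum_{k\neq i,j}m_im_jm_k\int_{C\cap X_k}|\xi_{ij}|^2\,\omega^{n-2}\,.
\]
Collecting the terms on each triple intersection, we obtain
\begin{equation}\label{bochner}
0\,\geq\,\sum_im_iQ_i\,=\,\sum_{i<j<k}m_im_jm_k\int_{X_{ijk}}
(\delta_{i;jk}+\delta_{j;ik}+\delta_{k;ij})\,\omega^{n-2}\,,
\end{equation}
where
\[
\delta_{i;jk}\,:=\,|\xi_{jk}|^2-|\xi_{ik}-\xi_{ij}|^2\,.
\]

At a point of $X_{ijk}$, the metrics $h_i,h_j,h_k$ are the vertices of a geodesic triangle in $G/K$. The
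vectors $\xi_{ij}$ and $\xi_{ik}$ are the preimages of $h_j$ and $h_k$ under the exponential map at $h_i$. Since
$G/K$ is simply connected and nonpositively curved, this map does not decrease distances. Thus
$\delta_{i;jk}\geq0$, and \eqref{bochner} forces $\delta_{i;jk}=0$. It follows that $\xi_{ij}$ and $\xi_{ik}$ commute. This is
clear if they are linearly dependent. Otherwise, the angle at $h_i$ equals its Euclidean comparison
angle, so the triangle is flat \cite[II.2.9]{BH}. The sectional curvature of its tangent plane at $h_i$
is a negative multiple of the squared norm of $[\xi_{ij},\xi_{ik}]$, so this bracket vanishes. Now
$\xi_{ik}-\xi_{ij}$ is self-adjoint for $h_j$, and $h_k=h_je^{\xi_{ik}-\xi_{ij}}$. This proves \eqref{commute}.

By \eqref{commute}, the flat automorphisms $e^{s\xi_{ij}/2}$ of $E|_{X_{ij}}$ satisfy the cocycle conditions for
every real $s$. Use them to glue $E|_{X_j}$ to $E|_{X_i}$. This gives a path in $\mathcal{G}_0$ that starts at $E$. At
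$s=1$ the gluing maps are isometries, because
\[
h_i(e^{\xi_{ij}/2}v,\,e^{\xi_{ij}/2}w)\,=\,h_j(v,w)\,.
\]
So the metrics $h_i$ define a polarization of the resulting bundle.
\end{proof}

If every $E_i$ is reductive, define the energy of $E$ to be $e(E):=\sum_ie(E_i)$.

\begin{proposition}\label{prop2}
Every connected component of $\Hom(\Gamma,G)$ contains polarizable representations, and the energy attains a
minimum among them.
\end{proposition}

\begin{proof}
Take a flat bundle in the given component, and apply Lemma \ref{lem-ss} on each $X_i$. The resulting
families of connections agree on the $X_{ij}$, so they deform the bundle to one that is reductive on
every $X_i$. Proposition \ref{prop1} now gives a polarizable deformation.

Let $\rho_\nu$ be a sequence of polarizable representations in the component whose energies tend to the
infimum. Their polarizations are continuous $\rho_\nu$--equivariant maps $f_\nu:\widetilde X\to G/K$ from the
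universal cover, harmonic on each irreducible component. By the Bochner inequality of Eells and
Sampson \cite{ES}, the bound on the energy gives a uniform pointwise bound on $df_\nu$. Hence the $f_\nu$
are uniformly Lipschitz for the path metric of $\widetilde X$.

After conjugating $\rho_\nu$, we may assume that $f_\nu$ sends a fixed lift of $x_0$ to the identity coset. Then
$\rho_\nu(\gamma)$ is bounded for each $\gamma\in\Gamma$. Along a subsequence, $\rho_\nu$ converges to a representation $\rho$ in
the same component, and $f_\nu$ converges locally uniformly to a $\rho$--equivariant map. By elliptic
regularity, the convergence is smooth on each irreducible component. So $\rho$ is polarizable, and its
energy is the infimum.
\end{proof}

\section{Deformation to variations of Hodge structure}

We keep the notation of the previous section; in particular, $X$ satisfies \eqref{fiber}.

\subsection{Arbitrary representations}

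\begin{theorem}\label{thm1}
Every flat $G$--bundle on $X$ can be deformed to a flat $G$--bundle $E$ that carries a continuous metric $h$
with the following property: for each $i$, the restriction $E|_{X_i}$ underlies a polarized complex variation
of Hodge structure with Hodge metric $h|_{X_i}$. More precisely, $h$ is a polarization, and each $E|_{X_i}$ has a
Hodge grading.
\end{theorem}

\begin{proof}
Let $(E,h)$ be a polarized deformation of minimal energy, given by Proposition \ref{prop2}. Since $h$ is
continuous, the Higgs bundles $(E_i,\db_i,\theta_i)$ and $(E_j,\db_j,\theta_j)$ agree on $X_{ij}$. Let $D_i^t$ be the
connections of Lemma \ref{lem-scale} on $E_i$, and let $e_i(t)$ be their energies. The restrictions of $D_i^t$
and $D_j^t$ to $X_{ij}$ come from two harmonic metrics on the same Higgs bundle. By (H3), they coincide.

So, for $t$ near $1$, the connections $D_i^t$ define a deformation of $E$ that is reductive on every $X_i$. By
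Proposition \ref{prop1}, it has a polarizable deformation of energy $\sum_ie_i(t)$. By the choice of $E$, this
sum has a local minimum at $t=1$. Since $e_i'(1)\geq0$ for all $i$, we conclude that $e_i'(1)=0$ for all $i$.
Lemma \ref{lem-scale} now provides the Hodge gradings.
\end{proof}

\begin{corollary}\label{cor-nil}
Assume that the image of each $\pi_1(X_i)$ in $\Gamma$ is virtually nilpotent. Then $\Hom(\Gamma,K)$ meets every
connected component of $\Hom(\Gamma,G)$.
\end{corollary}

\begin{proof}
Let $(E,h)$ be as in Theorem \ref{thm1}. The Zariski closure of the monodromy of $E_i$ is reductive and
virtually nilpotent, so its identity component is a torus. On a finite \'etale cover of $X_i$, the vector
bundle $E_i$ is therefore a direct sum of flat line bundles, and $\theta_i$ is diagonal. The Hodge grading
shows that $\theta_i$ is nilpotent. Hence $\theta_i=0$ for every $i$, and the monodromy of $E$ preserves $h$.
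\end{proof}

\begin{remark}\label{sharp}
In Theorem \ref{thm1}, the Hodge gradings cannot always be made to agree on the $X_{ij}$. Let
$\Lambda\subset\mathrm{PSL}(2,\R)$ be the $(4,4,4)$ triangle group, and let $\gamma\in\Lambda$ be a rotation of order four. Let
$C$ be the curve uniformized by a torsion-free normal subgroup of $\Lambda$ with finite quotient $\Phi$. Glue $C$ to
its complex conjugate $\overline C$ along the $\Phi$--orbit of the image of the center of $\gamma$. The stabilizer of
each node acts by inverse characters on the two branches. Hence the resulting curve $C_0$ has a
$\Phi$--equivariant smoothing with smooth total space. Let $P$ be a simply connected projective manifold with
a free action of $\Phi$ \cite{Se}. Then $X:=(C_0\times P)/\Phi$ is a fiber of a projective degeneration, and
$\Gamma=\Lambda*_{\langle\gamma\rangle}\Lambda$.

Consider the connected component of the folding map $\Gamma\to\Lambda\subset\mathrm{PSL}(2,\C)$. By the rigidity of
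triangle groups, each of its points restricts on both factors to a conjugate of the inclusion of $\Lambda$. The
two Hodge gradings $\psi_1,\psi_2$ are unique. Along $X_{12}$, the Higgs fields identify the $(-1)$--eigenlines of
$\ad\psi_1$ and $\ad\psi_2$ with the tangent lines of $C$ and $\overline C$ respectively. The element $\gamma$ acts on these
two lines by different characters, so $\psi_1\neq\psi_2$.
\end{remark}

\subsection{Rigid representations}

A reductive representation is \emph{rigid} if it defines an isolated point of $\mathcal{R}_\Gamma(G)$.

\begin{theorem}\label{thm2}
Let $\rho:\Gamma\to G$ be a rigid reductive representation. Then its flat bundle $E$ underlies a polarized
variation of Hodge structure on $X$. In other words, there are a polarization $h$ and a continuous section
$\psi$ of $\ad(E)$ on $X$ that restricts to a Hodge grading on every $X_i$. If $\rho$ is also Zariski dense, then
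its image lies in a real form of $G$ that has a compact Cartan subgroup.
\end{theorem}

\begin{proof}
All reductive representations in the connected component of $\rho$ are conjugate to $\rho$. Since polarizable
bundles are reductive, Theorem \ref{thm1} shows that $E$ itself has a polarization $h$ and Hodge gradings
$\psi_i$ on the $X_i$. Note that $D\psi_i=\theta-\theta^*$.

For real $\tau$, the flat $G$--connections
\[
D^{(\tau)}\,:=\,\nabla+e^{\sqrt{-1}\tau}\theta+e^{-\sqrt{-1}\tau}\theta^*
\]
on the components of $X$ agree on the $X_{ij}$, and $h$ polarizes them. Their monodromies therefore form a
smooth path in the conjugacy class of $\rho$. Lift this path to $G$ and use parallel transport. We obtain
continuous automorphisms $a_\tau$ of the $G$--bundle $E$, smooth in $\tau$ and on each $X_i$, such that $a_0=\mathrm{Id}$
and $D^{(\tau)}=a_\tau^{-1}\circ D\circ a_\tau$. Differentiating at $\tau=0$ gives a continuous section $\phi$ of $\ad(E)$ with
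$D\phi=\theta-\theta^*$ on every $X_i$. So $\phi-\psi_i$ is flat, and by (H2) so is its adjoint. Hence
$\psi:=(\phi+\phi^*)/2$ is a Hodge grading on every $X_i$.

The last assertion follows as in \cite[\S~4]{S2}. The unitary automorphism $c:=\exp(\pi\sqrt{-1}\psi)$
satisfies $c^{-1}\circ D\circ c=\nabla-\theta-\theta^*$, and $c^2$ is flat. Let $c_0\in K$ be the value of $c$ in a unitary
frame at $x_0$. Then
\[
\rho(\gamma)\,=\,c_0\,(\rho(\gamma)^*)^{-1}c_0^{-1}\qquad(\gamma\in\Gamma)\,.
\]
If $\rho$ is Zariski dense, then $c_0^2$ is central, so $g\mapsto c_0(g^*)^{-1}c_0^{-1}$ is an antiholomorphic
involution of $G$. Its fixed group contains $\rho(\Gamma)$ and every maximal torus of $K$ through $c_0$.
\end{proof}

\begin{corollary}\label{cor-lattice}
For $r\geq3$, no lattice in $\mathrm{SL}(r,\R)$ is the fundamental group of a connected fiber of a nonconstant
proper holomorphic map from a connected K\"ahler manifold to a curve.
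\end{corollary}

\begin{proof}
The inclusion of such a lattice in $\mathrm{SL}(r,\C)$ is Zariski dense and rigid \cite{Ma}. By Zariski density,
the only real form containing the lattice is $\mathrm{SL}(r,\R)$, which has no compact Cartan subgroup. Now apply
Remark \ref{resolve} and Theorem \ref{thm2}.
\end{proof}

On the other hand, $\mathrm{SL}(3,\Z)$ is the fundamental group of a projective surface with simple normal
crossings \cite{KK}. The deduction of Theorem \ref{thm2} from Theorem \ref{thm1} did not use
\eqref{fiber}, so the conclusions of both theorems fail for this surface.

\subsection{Nearby fibers and integrality}

Now let $Y$ be a K\"ahler manifold with a projective morphism to the unit disc, and assume that the fiber
over $0$ is the reduced divisor $X$. Let $Y_t$ denote the fiber over a small $t\neq0$. After shrinking the
disc, $Y$ deformation retracts to $X$, and $Y^*:=Y\setminus X$ is a fiber bundle over the punctured disc. Local
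systems on $X$ extend uniquely to $Y$. Since $X$ is reduced, the morphism has a section near $0$, and so
$\pi_1(Y_t)\to\Gamma$ is surjective.

\begin{theorem}\label{thm3}
Let $\rho:\Gamma\to\mathrm{SL}(r,\C)$ be an irreducible representation whose flat bundle $E$ satisfies
$H^1(X,\ad(E))=0$. Then $H^1(Y_t,\ad(E))=0$, and $\rho$ is conjugate to a representation defined over the ring
of integers of a number field. If, in addition, the image of each $\pi_1(X_i)$ in $\Gamma$ is virtually nilpotent,
then $\rho$ has finite image.
\end{theorem}

\begin{proof}
The representation $\rho$ is rigid, so $W:=\ad(E)$ has a polarization $h$ by Theorem \ref{thm2}. As
$H^1(Y,W)=0$, cohomology with supports in $X$ gives an exact sequence
\[
0\,\longrightarrow\,H^1(Y^*,W)\,\longrightarrow\,\bigoplus_iH^0(X_i,W)\,\longrightarrow\,H^2(Y,W)\,,
\]
in which the last arrow is the sum of the Gysin maps. Let $(u_i)$ lie in its kernel. Restrict to $X_i$ and use
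\eqref{fiber} with all $m_j=1$. We find that $\sum_{j\neq i}(u_j-u_i)[X_{ij}]$ is zero in $H^2(X_i,W)$. By (H2),
$h(\,\cdot\,,u_i)$ is a flat section of the dual of $W$ over $X_i$. Pairing with this section and with $\omega^{n-1}$,
and summing over $i$, we get
\[
0\,=\,\sum_i\sum_{j\neq i}\int_{X_{ij}}h(u_j-u_i,u_i)\,\omega^{n-1}
\,=\,-\sum_{i<j}\int_{X_{ij}}|u_j-u_i|_h^2\,\omega^{n-1}\,.
\]
So the $u_i$ glue to a flat section on $X$, and therefore
\[
\dim H^1(Y^*,W)\,\leq\,\dim H^0(X,W)\,=\,\dim H^0(Y^*,W)\,.
\]

Let $T$ be the monodromy of the family. The Wang sequence gives
\[
\dim H^1(Y^*,W)\,=\,\dim H^0(Y^*,W)+\dim H^1(Y_t,W)^T\,.
\]
Hence $H^1(Y_t,W)^T=0$. Since $X$ is reduced with normal crossings and $W$ is locally constant on $Y$, the
operator $T$ acts trivially on the cohomology sheaves of the nearby cycles of $W$. Thus $T$ is unipotent on
$H^1(Y_t,W)$, and this space vanishes.

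Esnault and Groechenig proved that an irreducible, cohomologically rigid local system with finite
determinant on a smooth projective variety is integral \cite[Theorem 1.1]{EG}. This applies to $E|_{Y_t}$,
which has the same monodromy group as $E$. So, after conjugation, $\rho(\Gamma)\subset\mathrm{SL}(r,\mathcal{O}_L)$ for some
number field $L$.

Every Galois conjugate of $\rho$ satisfies the hypotheses of the theorem, and so is rigid. Under the
additional assumption, Corollary \ref{cor-nil} shows that all these conjugates have bounded image. As
$\mathcal{O}_L$ is discrete in $L\otimes_{\mathbb{Q}}\R$, the group $\rho(\Gamma)$ is finite.
\end{proof}

\begin{remark}
The degeneration in Lemma \ref{lem-ss} does not depend continuously on the flat connection. For this
reason our method gives paths rather than a retraction. Under the hypothesis of Corollary \ref{cor-nil},
is the inclusion of $\Hom(\Gamma,K)/K$ in $\mathcal{R}_\Gamma(G)$ a homotopy equivalence, as it is for smooth $X$ by
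\cite{BF}?
\end{remark}

\end{document}
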